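\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Step}[1]{\medskip\noindent{\sc Step~#1.} }
\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary counterexample for the squeezing function]
{An elementary counterexample to the slit disk conjecture for the
squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng, Tang and Tsai conjectured that the squeezing function of a finitely
connected planar domain is always realized by a conformal map onto a
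circularly slit disk. Gumenyuk and Roth showed that this is false in every
connectivity greater than two. We give a short proof of their theorem which
uses only two explicit rational functions of degree two and Jensen's formula
in an annulus. The same formula also yields the known solution of the doubly
connected problem, including the description of the extremal maps.
\end{abstract}

\maketitle

\section{Introduction}
\noindent For a domain $\Omega\subset\C$, write $\mathcal U(\Omega)$ for the
family of injective holomorphic maps of $\Omega$ into the unit disk $\D$.
When such maps exist, the \textsl{squeezing function}
\[
 S_\Omega(z):=\sup\big\{\dist\big(0,\partial f(\Omega)\big)\colon
 f\in\mathcal U(\Omega),\ f(z)=0\big\},\qquad z\in\Omega,
\]
measures how closely $\Omega$, seen from $z$, resembles a disk. This
invariant was defined, in any dimension, by Deng, Guan and Zhang~\cite{DGZ},
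following work of Liu, Sun and Yau~\cite{LSY} and of Yeung~\cite{Yeung}.

Ng, Tang and Tsai~\cite{NTT} computed $S_\Omega$ for the annuli
$\A_r:=\{z\colon r<|z|<1\}$ by Loewner's method, and proposed a formula for
all finitely connected domains. Other proofs for the annulus are due to
Gumenyuk and Roth~\cite{GR}, Solynin~\cite{Solynin} and
\"Okten~\cite{Okten}. The proposed formula was disproved in~\cite{GR}. The
papers \cite{Solynin} and \cite{Okten} quote that counterexample, and we know
of no other. Its construction relies on the Schottky--Klein prime function,
on a variational analysis of the slit maps of an annulus, and on a
convergence theorem for domains with shrinking boundary components, which in
turn rests on logarithmic potentials and periods of harmonic measures.

The purpose of this note is to give a counterexample that needs none of these
tools. The map that beats the conjectured value is written down explicitly,
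and the inequalities it has to satisfy can be checked by hand.

\section{Main results}
We begin with the terminology. By a \textsl{circularly slit disk} we mean a
domain obtained from $\D$ by deleting finitely many pairwise disjoint
\textsl{slits}, that is, closed proper subarcs of circles $\{|z|=\rho\}$ with
$0<\rho<1$. A slit or a boundary component is \textsl{degenerate} if it is a
single point.

\begin{remark}\label{RM_canonical}
Suppose that the boundary of $\Omega$ consists of non-degenerate components
$\Gamma_0,\ldots,\Gamma_{m-1}$, and let $z\in\Omega$. By a classical theorem,
see \cite[\S15.6]{Conway}, for every $j$ there is exactly one conformal map
$f_{z,j}$ of $\Omega$ onto a circularly slit disk such that $f_{z,j}(z)=0$,
$f_{z,j}'(z)>0$ and $\Gamma_j$ corresponds to $\partial\D$. Each of the other
components corresponds to a slit. Here ``$\Gamma$ corresponds to $C$'' means
that $\dist(f_{z,j}(\zeta),C)\to0$ as $\zeta$ approaches $\Gamma$.
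\end{remark}

The formula proposed in~\cite{NTT} reads as follows.

\begin{conjecture}\label{CNJ}
For all $\Omega$ and $z$ as in Remark~\ref{RM_canonical},
\begin{equation}\label{EQ_conj}
 S_\Omega(z)=\max_{0\le j\le m-1}\dist\big(0,\partial f_{z,j}(\Omega)\big).
\end{equation}
\end{conjecture}

Our main concern is the following result.

\begin{theorem}[Gumenyuk and Roth {\cite[Theorem~1]{GR}}]\label{TH_main}
Conjecture~\ref{CNJ} is false for every $m\ge3$. More precisely, there is an
$m$-connected circularly slit disk $\Omega$, with all slits non-degenerate,
such that
\[
 S_\Omega(0)>\max_{0\le j\le m-1}\dist\big(0,\partial f_{0,j}(\Omega)\big).
\]
\end{theorem}

One of our two lemmas also settles the case $m=2$, so we include a proof of
the companion result. Its formula comes from~\cite{NTT}, and the statement on
extremal maps from~\cite[Theorem~2]{GR}.

\begin{theorem}\label{TH_doubly}
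Let $\Omega$ be doubly connected, with at most one degenerate boundary
component, and let $z\in\Omega$. Then \eqref{EQ_conj} is true, the maximum
being taken over the non-degenerate components, and every map attaining
$S_\Omega(z)$ has a circularly slit disk as its image. For $0<r<1$ one has
$S_{\A_r}(z)=\max\{|z|,r/|z|\}$.
\end{theorem}

\begin{remark}
The outline of our example is borrowed from~\cite{GR}: start from a disk with
one slit, find a map that pushes a suitable point away from the origin, and
put the remaining $m-2$ slits near that point. It is also shown there that
$f_{0,j}$ is a poor competitor when $\Gamma_j$ is very short.
Solynin~\cite[proof of Theorem~3]{Solynin} obtains this from moduli of ring
domains and applies it with all slits short, as we shall do. What is new here
is the competing map. It is built from classical maps of Joukowski type and
simply tilts the first slit. Since we do not require it to preserve the unit
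circle, no special functions appear.
\end{remark}

The plan of the paper is this. Section~\ref{S_Jensen} recalls Jensen's
formula, and Section~\ref{S_doubly} derives Theorem~\ref{TH_doubly} from it.
The competing map is constructed in Section~\ref{S_map}, and
Theorem~\ref{TH_main} is proved in Section~\ref{S_main}. A reader interested
only in Theorem~\ref{TH_main} can skip Section~\ref{S_doubly}.

We write $\D(c,\rho):=\{z\in\C\colon|z-c|<\rho\}$.

\section{Circular means and winding numbers}\label{S_Jensen}
For a function $f$ holomorphic in $\A_r$, $0<r<1$, put
\[
 M_f(t):=\frac1{2\pi}\int_0^{2\pi}\log|f(te^{i\theta})|\di\theta,
 \qquad r<t<1.
\]
If $f$ has no zeros on $\{|z|=t\}$, let $n_f(t)$ be the winding number of the
curve $\theta\mapsto f(te^{i\theta})$ about the origin. We need the following
case of Jensen's formula.

\begin{lemma}\label{LM_Jensen}
Let $f\in\mathcal U(\A_r)$ vanish at $b\in\A_r$. There is an integer $n$ such
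that $n_f(t)=n$ for $t>|b|$ and $n_f(t)=n-1$ for $t<|b|$. Moreover, $M_f$
extends continuously to $[r,1]$, and
\begin{equation}\label{EQ_Jensen}
 M_f(1)-M_f(r)=n\log\frac1r+\log\frac r{|b|}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(z)/(z-b)$ is holomorphic and zero-free in $\A_r$. Hence
$f(z)=(z-b)z^{n-1}e^{h(z)}$ for some integer $n$ and some $h$ holomorphic in
$\A_r$. This gives the winding numbers. The mean of $h$ over $\{|z|=t\}$ does
not depend on $t$, and that of $\log|z-b|$ is $\log\max\{t,|b|\}$. Thus
\begin{equation}\label{EQ_mean}
 M_f(t)=\log\max\{t,|b|\}+(n-1)\log t+\mathrm{const},
\end{equation}
and \eqref{EQ_Jensen} follows.
\end{proof}

\begin{remark}\label{RM_slit}
Suppose that $f(z)$ approaches a slit of radius $\rho$ as $|z|\to s$, where
$s=r$ or $s=1$. Then $M_f(s)=\log\rho$, and $n_f(t)=0$ for $t$ close to $s$.
Indeed, some closed ray issuing from the origin misses the slit, and so it
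also misses $f(\{|z|=t\})$ for such $t$.
\end{remark}

\section{Proof of Theorem~\ref{TH_doubly}}\label{S_doubly}
All assertions are conformally invariant. If one boundary component is
degenerate, we may therefore take $\Omega=\D\setminus\{p\}$ and $z=0$. Every
$f\in\mathcal U(\Omega)$ with $f(0)=0$ extends holomorphically to $\D$, and
$f(p)\in\partial f(\Omega)$. By the Schwarz Lemma,
$\dist(0,\partial f(\Omega))\le|p|$, with equality exactly for rotations.
This settles the degenerate case.

Now let $\Omega=\A_r$, and call the base point $b$. Let $g$ be the slit map
from Remark~\ref{RM_canonical} with $g(b)=0$ under which $\partial\D$
corresponds to itself. By Remark~\ref{RM_slit} it has $n=1$. Since
$M_g(1)=0$, formula \eqref{EQ_Jensen} shows that its slit has radius $|b|$, a
fact due to Reich and Warschawski~\cite[Lemma~3]{RW}. Using the automorphism
$z\mapsto r/z$, we find the radius $r/|b|$ for the other slit map.

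Take any $f\in\mathcal U(\A_r)$ with $f(b)=0$ and put
$d:=\dist(0,\partial f(\A_r))$. All limit values of $|f|$ at $\partial\A_r$
lie in $[d,1]$, so $M_f(r)$ and $M_f(1)$ lie in $[\log d,0]$. Replacing $f$
and $b$ by $f(r/z)$ and $r/b$ turns $n$ into $1-n$, and changes neither $d$
nor $\max\{|b|,r/|b|\}$. We may thus assume $n\ge1$, and then
\eqref{EQ_Jensen} gives
\begin{equation}\label{EQ_chain}
 \log\frac1d\ge M_f(1)-M_f(r)\ge\log\frac1{|b|}.
\end{equation}
Hence $S_{\A_r}(b)=\max\{|b|,r/|b|\}$, and \eqref{EQ_conj} holds.

If $f$ is extremal, equality holds throughout \eqref{EQ_chain}, so $d=|b|$,
$n=1$ and $M_f(1)=0$. By \eqref{EQ_mean}, $M_f=M_g$. The harmonic function
$u:=\log|f/g|$ therefore has mean zero on every circle $\{|z|=t\}$, so
$|u|$, $2u^+$ and $2u^-$ have the same mean there. Since $u^+\to0$ as
$|z|\to1$ and $u^-\to0$ as $|z|\to r$, this mean tends to $0$ at both ends of
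$(r,1)$. For $k\ne0$, the $k$-th Fourier coefficient of $u(te^{i\theta})$ has
the form $\alpha t^k+\beta t^{-k}$. It vanishes at $t=r$ and at $t=1$, and
hence identically. Thus $u\equiv0$, and $f$ is $g$ followed by a
rotation.\qed

\section{A conformal mapping that tilts a slit}\label{S_map}
Put $\Delta:=\D(\frac12,\frac1{20})$.

\begin{lemma}\label{LM_map}
There exist a non-degenerate slit $\Gamma_1\subset\Delta$ of radius
$\frac12$, a point $a\in\Delta$ with $|a|<\frac12$, and a map
$\varphi\in\mathcal U(\D\setminus\Gamma_1)$ with $\varphi(0)=0$, such that
\begin{itemize}
\item[(A)] $|\varphi(a)|>|a|$;
\item[(B)] for some constant $\kappa>2|a|$, we have
$|\varphi(z)|\ge\kappa|z|$ on $\D\setminus\Gamma_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon:=1/100$, $K:=1.0003$, $E:=\{w\in\C\colon|w|>1\}$, and
\[
 P(w):=\frac12\,\frac{1-\varepsilon w}{1-\varepsilon/w},\qquad
 Q(w):=\frac12\,(1-\varepsilon w)\Big(1+\frac{i\varepsilon}w\Big).
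\]
Thus $Q=qP$, where $q(w):=(1-\varepsilon/w)(1+i\varepsilon/w)$. With
$w_0:=3+4i$, we take
\[
 \Gamma_1:=P(\partial\D),\qquad a:=P(w_0),\qquad
 \varphi:=\frac1K\,Q\circ(P|_E)^{-1}.
\]

\Step1 \textit{The slit.}
If $|w|=1$, then $1-\varepsilon/w$ is the complex conjugate of
$1-\varepsilon w$, so $|P(w)|=\frac12$. For $1\le|w|\le5$,
\[
 \Big|P(w)-\frac12\Big|=\frac{\varepsilon\,|w-1/w|}{2\,|1-\varepsilon/w|}
 \le\frac{3\varepsilon}{1-\varepsilon}<\frac1{20}.
\]
Hence $a\in\Delta$ and, as $P$ is not constant on $\partial\D$, the set
$\Gamma_1$ is a non-degenerate slit of radius $\frac12$ contained in
$\Delta$.

\Step2 \textit{The map $\varphi$ is well defined and injective.}
For $z\in\C$, the equation $P(w)=z$ is the quadratic equation
$\varepsilon w^2+(2z-1)w-2\varepsilon z=0$. Its roots satisfy
$\varepsilon(w_1+w_2)=1+w_1w_2$, that is,
\[
 w_2=\frac{1-\varepsilon w_1}{\varepsilon-w_1}.
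\]
The right-hand side is the reciprocal of an automorphism of $\D$. So either
both roots lie on $\partial\D$, or one lies in $\D$ and the other in $E$. It
follows that $P$ maps $E$ conformally onto $\C\setminus\Gamma_1$.

Next, $2Q(w)=1-i\varepsilon^2-\varepsilon(w-i/w)$. Thus $Q(w)=Q(w')$ with
$w\ne w'$ forces $ww'=-i$, which is impossible in $E$. Therefore $\varphi$ is
holomorphic and injective in $\C\setminus\Gamma_1$, and
\begin{equation}\label{EQ_phi}
 K\varphi(z)=Q(w)=z\,q(w)\qquad\text{for } z=P(w),\ w\in E.
\end{equation}
In particular, $\varphi(0)=0$.

\Step3 \textit{The map $\varphi$ sends $\D\setminus\Gamma_1$ into $\D$.}
Let $|z|<1$ in \eqref{EQ_phi}. If $|w|\le98$, then
$|Q(w)|\le\frac12\cdot1.98\cdot1.01<1$. If $|w|>98$, then
$|z\,q(w)|\le(1+\frac1{9800})^2<K$. In both cases $|\varphi(z)|<1$.

\Step4 \textit{Proof of} (A) \textit{and} (B).
Since $1/w_0=(3-4i)/25$, taking real parts gives
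\[
 |1-\varepsilon/w_0|\ge1-\frac{3\varepsilon}{25}=0.9988,\qquad
 |1+i\varepsilon/w_0|\ge1+\frac{4\varepsilon}{25}=1.0016.
\]
Hence $|q(w_0)|>1.00039>K$, and (A) follows from \eqref{EQ_phi}. Finally,
with $\kappa:=0.975$,
\[
 2|a|\le\frac{|0.97-0.04i|}{0.9988}<\frac{0.971}{0.9988}<\kappa
 <\frac{0.99^2}{K}\le\frac{|q(w)|}K\qquad\text{for all } w\in E.
\]
This shows that $|a|<\frac12$ and, again by \eqref{EQ_phi}, proves (B).
\end{proof}

\begin{remark}
The following explains our choices and is not used in the proofs. To first
order in $\varepsilon$, the functions $2P$ and $2Q$ are the Joukowski maps
$1-\varepsilon(w-1/w)$ and $1-\varepsilon(w-i/w)$, so $\varphi$ turns the
slit through about $45^\circ$. At a fixed point $w=x+iy$ we have
$|q(w)|=1+\varepsilon(y-x)/|w|^2+O(\varepsilon^2)$, a gain of order
$\varepsilon$ when $y>x$. On the circle $|z|=1$, where $|w|$ is of order
$1/\varepsilon$, we have $q=1+O(\varepsilon^2)$. Scaling the image back into
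$\D$ therefore costs only $O(\varepsilon^2)$. Taking $x=3$ puts $a$ closer to
the origin than the tilted slit.
\end{remark}

\section{Proof of Theorem~\ref{TH_main}}\label{S_main}
Let $m\ge3$, and let $\Gamma_1$, $a$ and $\varphi$ be as in
Lemma~\ref{LM_map}. By (A) and continuity, $|\varphi|>|a|$ on some open arc
of the circle $\{|z|=|a|\}$ that contains $a$ and lies in $\Delta$. In this
arc choose any pairwise disjoint non-degenerate slits
$\Gamma_2,\ldots,\Gamma_{m-1}$. Put $\Gamma_0:=\partial\D$ and
\[
 \Omega:=\D\setminus(\Gamma_1\cup\ldots\cup\Gamma_{m-1}).
\]
This is an $m$-connected circularly slit disk whose slits are non-degenerate
and lie in $\Delta$. We show that
\[
 \max_{0\le j\le m-1}\dist\big(0,\partial f_{0,j}(\Omega)\big)
 =|a|<S_\Omega(0).
\]

\Step1 \textit{The maximum equals $|a|$.}
By the uniqueness in Remark~\ref{RM_canonical}, $f_{0,0}=\id_\Omega$. So the
term with $j=0$ equals $|a|$, and $|a|>\frac9{20}$ because $a\in\Delta$.

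Let $j\ge1$. Under $f_{0,j}$, the unit circle corresponds to a slit, of
radius $\rho$, say. The automorphism $T(z):=(1-2z)/(2-z)$ of $\D$ is its own
inverse and satisfies $|T(z)|\le2|z-\frac12|<\frac1{10}$ on $\Delta$. Hence
$T(\A_{1/10})\subset\D\setminus\Delta\subset\Omega$, and
Lemma~\ref{LM_Jensen} applies to $f:=f_{0,j}\circ T$ with $r=\frac1{10}$ and
$b=\frac12$. By Remark~\ref{RM_slit}, $n=0$ and $M_f(1)=\log\rho$. Since
$M_f(r)\le0$, formula \eqref{EQ_Jensen} yields
\[
 \dist\big(0,\partial f_{0,j}(\Omega)\big)\le\rho\le\frac r{|b|}
 =\frac15<|a|.
\]

\Step2 \textit{The map $\varphi$ does better.}
Let $\zeta$ be a point of $\partial\varphi(\Omega)$ nearest to the origin.
Choose $z_k\in\Omega$ with $\varphi(z_k)\to\zeta$ and
$z_k\to z_*\in\overline\Omega$. As $\varphi(\Omega)$ is open,
$z_*\in\partial\Omega$. If $z_*\in\Gamma_0\cup\Gamma_1$, then
$|z_*|\ge\frac12$, and (B) gives $|\zeta|\ge\kappa/2>|a|$. Otherwise $z_*$
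lies on one of the slits $\Gamma_2,\ldots,\Gamma_{m-1}$, and
$|\zeta|=|\varphi(z_*)|>|a|$ by their choice. Since
$\varphi|_\Omega\in\mathcal U(\Omega)$ and $\varphi(0)=0$, we conclude that
$S_\Omega(0)\ge|\zeta|>|a|$.\qed

\end{document}
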